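\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nta}[thm]{Notation}

\newcommand{\ord}{{\mathrm{o}}}
\newcommand{\pg}{{\mathcal{P}}}
\newcommand{\Z}{{\mathbb{Z}}}

\begin{document}

\title{A short proof that cyclic groups have edge-maximal power graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Curtin and
Pourgholi that the power graph of a noncyclic group of order $n$ has
fewer edges than that of the cyclic group of order $n$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Curtin and Pourgholi
\cite{CP} on the size of power graphs, first conjectured by Mirzargar,
Ashrafi, and Nadjafi-Arani \cite{MAN}. Power graphs go back to Kelarev
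and Quinn \cite{KQ} in the directed case and to Chakrabarty, Ghosh, and
Sen \cite{CGS} in the undirected case. A survey is available in
\cite{KSCT}.

\begin{defn}
The {\em power graph} $\pg(G)$ of a finite group $G$ has the elements of
$G$ as vertices, with distinct $g$ and $h$ joined when
$h\in\langle g\rangle$ or $g\in\langle h\rangle$. Its edge set is
denoted by $E(G)$.
\end{defn}

Write $\ord(g)$ for the order of $g$, $\phi$ for Euler's function, and
$\Z_n$ for the cyclic group of order $n$. The model for our argument is
the proof of the following result of Amiri, Jafarian Amiri, and Isaacs.
The result itself will not be assumed.

\begin{thm}\cite{AAI}
\label{thm:AAI}
If $G$ is a noncyclic group of order $n$, then
$\sum_{g\in G}\ord(g)<\sum_{z\in\Z_n}\ord(z)$.
\end{thm}

Our goal is the theorem of Curtin and Pourgholi, including its case of
equality.

\begin{thm}\cite{CP}
\label{thm:main}
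If $G$ is a group of order $n$, then $|E(G)|\leq|E(\Z_n)|$, and equality
holds only when $G$ is cyclic.
\end{thm}

\begin{cor}
For a group $G$ of order $n$, the conditions $\pg(G)\cong\pg(\Z_n)$,
$|E(G)|=|E(\Z_n)|$, and $G\cong\Z_n$ are equivalent.
\end{cor}

We know of two earlier routes to Theorem \ref{thm:main}. The proof in
\cite{CP} uses Theorem \ref{thm:AAI}, estimates for divisor sums, edge
counts in direct and semidirect products, the Schur--Zassenhaus theorem,
Burnside's transfer theorem, and the structure of $p$-groups with a
cyclic subgroup of index $p$. Alternatively, one can quote the much
stronger theorem of M.~Amiri \cite{Am}, which answers Problem 18.1 of the
Kourovka Notebook: every group $G$ of order $n$ has a bijection
$\lambda:G\to\Z_n$ with $\ord(g)\mid\ord(\lambda(g))$ for all $g$. The
work then lies in the proof of that theorem. We use none of these tools.
The deepest fact needed below is Sylow's theorem.

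Our outline is that of \cite{AAI}: either all element orders are small,
or there is a normal cyclic Sylow subgroup to factor out. Garonzi and
Patassini \cite{GP} carried this outline over to the sums of
$\ord(g)^s/\phi(\ord(g))^r$ with $s\geq\max\{1,r+1\}$, and theirs is the
closest argument to ours. In both papers the inductive step relies on the
summand being a multiplicative function of $\ord(g)$. The function which
counts edges, $2d-\phi(d)$, is not multiplicative. Our contribution is to
run the induction simultaneously for all positive functions $w$ such that
$w(d)/d$ is nondecreasing under divisibility. This class is closed under
replacing $w(d)$ by $w(kd)$, and that closure takes the place of
multiplicativity. The resulting inequality, Theorem \ref{thm:weights},
also follows from \cite{Am}; what we offer is its direct proof.

\section{Edges and element orders}

We start from the usual edge count; see \cite[Theorem 4.2]{CGS}.

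\begin{lem}
\label{lem:edges}
Let $G$ be a group of order $n$. Then
\[
 2|E(G)|+n=\sum_{g\in G}\bigl(2\ord(g)-\phi(\ord(g))\bigr).
\]
\end{lem}

\begin{proof}
The left side counts the ordered pairs $(g,h)$, equal entries allowed,
with $h\in\langle g\rangle$ or $g\in\langle h\rangle$. Each of these two
conditions holds for $\sum_g\ord(g)$ pairs. Both hold exactly when $h$
generates $\langle g\rangle$, which happens for $\sum_g\phi(\ord(g))$
pairs. Apply inclusion--exclusion.
\end{proof}

\section{Some arithmetic}

\begin{defn}
A {\em weight} is a function $w$ from the positive integers to the
positive reals such that
\begin{equation}
\label{eq:weight}
 \frac{w(d)}{d}\leq\frac{w(e)}{e}\qquad\hbox{whenever } d\mid e.
\end{equation}
\end{defn}

\begin{nta}
For a weight $w$, a positive integer $k$, and a finite group $G$, put
\[
 w_k(d)=w(kd),\qquad S(G,w)=\sum_{g\in G}w(\ord(g)).
\]
\end{nta}

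Two properties are immediate from (\ref{eq:weight}): each $w_k$ is again
a weight, and $w(d)<w(e)$ whenever $d$ is a proper divisor of $e$.

Part (i) of the next lemma is implicit in the proof of
\cite[Lemma 3.8]{CP}, and part (ii) is \cite[Lemma C]{AAI}.

\begin{lem}
\label{lem:phi}
The following hold.
\begin{enumerate}
\item[(i)] The function $w(d)=2d-\phi(d)$ is a weight.
\item[(ii)] If $p$ is the largest prime divisor of $n>1$, then
$\phi(n)\geq n/p$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $\phi(d)/d=\prod_{q\mid d}(1-1/q)$, where $q$ runs over
primes. This quantity is at most $1$ and cannot increase when $d$ is
replaced by a multiple. Since $w(d)/d=2-\phi(d)/d$, we obtain (i). The
same formula gives $\phi(n)/n\geq\prod_{j=2}^{p}(1-1/j)=1/p$, which is
(ii).
\end{proof}

\section{Some group theory}

Both lemmas in this section are extracted from the argument of
\cite{AAI}; see also \cite[Section 2.3]{GP}. We include their proofs.

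\begin{lem}
\label{lem:sylow}
Let $G$ be a group of order $n>1$. If $\ord(x)>\phi(n)$ for some
$x\in G$, then $G$ has a nontrivial normal cyclic Sylow subgroup.
\end{lem}

\begin{proof}
Let $p$ be the largest prime divisor of $n$. By Lemma \ref{lem:phi}(ii),
$|G:\langle x\rangle|<p$. So the Sylow $p$-subgroup $P$ of
$\langle x\rangle$ is a Sylow $p$-subgroup of $G$. As $x$ normalizes $P$,
the index $|G:N_G(P)|$ is less than $p$. By Sylow's theorem this index is
congruent to $1$ modulo $p$, so it equals $1$.
\end{proof}

\begin{lem}
\label{lem:coset}
Let $P$ be a normal cyclic Sylow subgroup of a finite group $G$, and let
$C\in G/P$ have order $\ord(C)$ in $G/P$. Then the coset $C$ contains an
element $y_C$ such that $\ord(y_Cu)$ divides $\ord(u)\ord(C)$ for every
$u\in P$.
\end{lem}

\begin{proof}
Since $d=\ord(C)$ is coprime to $|P|$, some multiple $j$ of $|P|$ is
congruent to $1$ modulo $d$. Take any $x\in C$ and set $y_C=x^j$. Then
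$y_C\in C$, and $y_C^d=(x^d)^j=1$ because $x^d\in P$.

Let $u\in P$. Being the only subgroup of $P$ of its order,
$\langle u\rangle$ is normal in $G$. The elements $y_Cu$ and $y_C$ have
the same image in $G/\langle u\rangle$, so $(y_Cu)^d\in\langle u\rangle$.
Hence $(y_Cu)^{d\,\ord(u)}=1$.
\end{proof}

\section{Proof of main theorem}

\begin{thm}
\label{thm:weights}
If $G$ is a noncyclic group of order $n$, then $S(G,w)<S(\Z_n,w)$ for
every weight $w$.
\end{thm}

\begin{proof}
We use induction on $n$, for all weights at once. Note that $n>1$.

Suppose first that $\ord(g)\leq\phi(n)$ for all $g\in G$. Since $\ord(g)$
divides $n$, (\ref{eq:weight}) gives
\[
 S(G,w)\leq\frac{w(n)}{n}\sum_{g\in G}\ord(g)\leq\phi(n)w(n).
\]
The generators of $\Z_n$ already contribute $\phi(n)w(n)$ to $S(\Z_n,w)$,
and the identity adds $w(1)>0$. Thus $S(G,w)<S(\Z_n,w)$.

Otherwise, Lemma \ref{lem:sylow} provides a normal cyclic Sylow subgroup
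$P\neq1$. Let $m=|G/P|<n$, and choose $y_C$ for each $C\in G/P$ as in
Lemma \ref{lem:coset}. Every element of $G$ is uniquely of the form
$y_Cu$ with $u\in P$, so
\begin{equation}
\label{eq:first}
 S(G,w)=\sum_{u\in P}\sum_{C\in G/P}w(\ord(y_Cu))
 \leq\sum_{u\in P}\sum_{C\in G/P}w(\ord(u)\ord(C))
 =\sum_{u\in P}S(G/P,w_{\ord(u)}).
\end{equation}
On the other hand, $|P|$ and $m$ are coprime, so
$\Z_n\cong P\times\Z_m$ and
\begin{equation}
\label{eq:second}
 S(\Z_n,w)=\sum_{u\in P}\sum_{z\in\Z_m}w(\ord(u)\ord(z))
 =\sum_{u\in P}S(\Z_m,w_{\ord(u)}).
\end{equation}

If $G/P$ is not cyclic, apply the induction hypothesis to $G/P$ with each
of the weights $w_{\ord(u)}$. It shows that the right side of
(\ref{eq:first}) is less than that of (\ref{eq:second}). If $G/P$ is
cyclic, the two right sides are equal, but the inequality in
(\ref{eq:first}) is strict. Indeed, when $u$ generates $P$ and $C$
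generates $G/P$, we have $\ord(u)\ord(C)=n$, whereas $\ord(y_Cu)$ is a
proper divisor of $n$ because $G$ is not cyclic. Either way,
$S(G,w)<S(\Z_n,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is nothing to prove if $G$ is cyclic. If it is not, take
$w(d)=2d-\phi(d)$, which is a weight by Lemma \ref{lem:phi}(i). Lemma
\ref{lem:edges} and Theorem \ref{thm:weights} give
\[
 2|E(G)|+n=S(G,w)<S(\Z_n,w)=2|E(\Z_n)|+n.\qedhere
\]
\end{proof}

The proof of Lemma \ref{lem:phi}(i) shows equally that $d-t\phi(d)$ is a
weight for $0\leq t<1$. Theorems \ref{thm:AAI} and \ref{thm:main} are
thus the cases $t=0$ and $t=1/2$ of a single inequality on element
orders.

\begin{cor}
If $G$ is a group of order $n$ and $0\leq t<1$, then
\[
 \sum_{g\in G}\bigl(\ord(g)-t\phi(\ord(g))\bigr)
 \leq\sum_{d\mid n}\phi(d)\bigl(d-t\phi(d)\bigr),
\]
and the two sides are equal exactly when $G$ is cyclic.
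\end{cor}

\begin{thebibliography}{9}

\bibitem{AAI}
H.~Amiri, S.~M.~Jafarian Amiri, and I.~M.~Isaacs,
Sums of element orders in finite groups,
{\em Comm. Algebra} {\bf 37} (2009), 2978--2980.

\bibitem{Am}
M.~Amiri,
On a bijection between a finite group and cyclic group,
{\em J. Pure Appl. Algebra} {\bf 228} (2024), 107632.

\bibitem{CGS}
I.~Chakrabarty, S.~Ghosh, and M.~K.~Sen,
Undirected power graphs of semigroups,
{\em Semigroup Forum} {\bf 78} (2009), 410--426.

\bibitem{CP}
B.~Curtin and G.~R.~Pourgholi,
Edge-maximality of power graphs of finite cyclic groups,
{\em J. Algebraic Combin.} {\bf 40} (2014), 313--330.
Numbering follows the corrected version, arXiv:1311.2984.

\bibitem{GP}
M.~Garonzi and M.~Patassini,
Inequalities detecting structural properties of a finite group,
{\em Comm. Algebra} {\bf 45} (2017), 677--687.
Numbering follows arXiv:1503.00355.

\bibitem{KQ}
A.~V.~Kelarev and S.~J.~Quinn,
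A combinatorial property and power graphs of groups,
{\em Contrib. General Algebra} {\bf 12} (2000), 229--235.

\bibitem{KSCT}
A.~Kumar, L.~Selvaganesh, P.~J.~Cameron, and T.~Tamizh Chelvam,
Recent developments on the power graph of finite groups -- a survey,
{\em AKCE Int. J. Graphs Comb.} {\bf 18} (2021), 65--94.

\bibitem{MAN}
M.~Mirzargar, A.~R.~Ashrafi, and M.~J.~Nadjafi-Arani,
On the power graph of a finite group,
{\em Filomat} {\bf 26} (2012), 1201--1208.

\end{thebibliography}

\end{document}
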